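\documentclass[aps,prb,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vect}[1]{{\mathbf #1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Opening an arbitrarily wide Kardar-Parisi-Zhang window in microcavity polaritons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the polariton optical parametric oscillator (OPO) have shown two-dimensional Kardar-Parisi-Zhang (KPZ) scaling over less than a decade in distance, and in one direction only. Here we prove that, in the semiclassical limit of the full multimode truncated Wigner model, the vortex-free KPZ window can be made as wide as desired. If the pump carries a weak random modulation with a long correlation length $\ell$, the signal phase converges to the solution of the 2D KPZ equation at any prescribed coupling strength. With probability close to one, no vortex forms for exponentially long times in systems as large as $\ell\exp(c\ell^{1/3})$. The proof includes density fluctuations, quantum noise and all satellite states, and we verify its conditions analytically just below the upper OPO threshold. There the satellites reduce the KPZ non-linearities by 34\% and 45\%, and provide the coupling between the pump modulation and the phase.
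\end{abstract}

\maketitle

\section{Introduction}

The Kardar-Parisi-Zhang (KPZ) equation describes the roughening of a noisy interface that grows along its normal \cite{KPZ}. In one dimension its predictions have been confirmed in detail, for example in turbulent liquid crystals \cite{Takeuchi}. In two dimensions it has no known exact solution, and few physical systems can be shown to obey it.

The phase of a polariton condensate is expected to do so at long wavelengths \cite{Altman}, and this has been observed in 1D \cite{Fontaine1D}. In 2D, KPZ scaling has been found over limited ranges in simulations of incoherently pumped condensates \cite{Mei,Deligiannis,Helluin}. It has also been reported in experiments on lattices \cite{Widmann} (see also the Comment \cite{Comment}) and on a planar cavity \cite{Fontaine2D}.

The obstacle to extending these ranges is that a phase supports vortices. KPZ scaling sets in beyond a length $L_*\sim a\,e^{8\pi/g_{KPZ}}$, where $a$ is microscopic and the coupling $g_{KPZ}$ is proportional to the noise strength \cite{Altman}. Vortex pairs unbind beyond $L_v\sim a\,e^{2D/|\lambda|}$, where $D$ and $\lambda$ are the KPZ diffusion coefficient and non-linearity \cite{Wachtel}. Strong noise lowers $L_*$ but creates vortices. Weak noise makes vortices rare but increases $L_*$ exponentially.

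Zamora \emph{et al.} proposed reaching a large $g_{KPZ}$ in the optical parametric oscillator (OPO) regime, using a model with only pump, signal and idler modes \cite{Zamora}. Ferrier \emph{et al.} then simulated the full multimode field \cite{Ferrier}. At one pump strength they found a vortex-free state, whose correlations perpendicular to the pump fit the KPZ form over a factor of four in distance. Correlations along the pump did not fit this form, which they attributed to satellite states. To our knowledge, it remains unknown for any microscopic 2D condensate model whether a vortex-free KPZ window can be made arbitrarily wide.

In this work we show that it can, for the multimode OPO. The coupling $g_{KPZ}$ depends on the spectral density of the noise at long wavelengths, whereas creating a vortex requires a large local disturbance. A weak, slowly varying modulation of the pump supplies the first without the second. The difficulty is to show that small disturbances never accumulate into a steep phase gradient anywhere in a very large system.

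Our method builds on the modulation theory of wave trains \cite{Kuramoto,DSSS}. The closest rigorous results justify a noiseless KPZ equation for unforced one-dimensional wave trains \cite{deRijk,Alexopoulos} and for planar fronts \cite{Winden}. To treat persistent forcing in 2D, we use a viscous counterpart of the logarithmic velocity bound of Khanin, Khmelev and Sobolevski\u{\i} \cite{KKS}. No simulations are used, and all computed values come from closed formulae.

\section{Model and Method}\label{sec:model}

We use the lower polariton model and the units of Ref.~\cite{Ferrier}, within the truncated Wigner approximation \cite{Carusotto}. The dispersion is $\omega_{lp}(k)=(k^2-\sqrt{k^4+4})/2$, the decay rate is $\kappa$, and the interaction strength is $g$. The pump has momentum $\vect k_p=(k_p,0)$ and frequency $\omega_p$. We rescale the polariton field $\Psi$ as $\psi=\sqrt g\,\Psi e^{-i(k_px-\omega_pt)}$, so that
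\begin{align}
\partial_t\psi={}&-i\left[\epsilon(-i\nabla)-i\kappa+|\psi|^2\right]\psi\nonumber\\
&+i\left[f+\eta(\vect r,t)\right]+\sqrt{g\kappa}\,\Gamma(\vect r,t), \label{model}
\end{align}
with $\epsilon(\vect k)=\omega_{lp}(|\vect k_p+\vect k|)-\omega_p$. Here $f$ is the rescaled pump strength, and the constant Wigner shift is absorbed into $\omega_p$. Space is continuous. The quantum noise $\Gamma$ is complex Gaussian white noise with a fixed momentum cutoff, which takes the place of a numerical grid. The semiclassical limit is $g\to0$. The real function $\eta$ is the pump modulation, which is zero in Ref.~\cite{Ferrier}.

It is convenient to write the deterministic part of Eq.~\eqref{model} for the real vector $u=(\re\psi,\im\psi)$:
\begin{equation}
\partial_tu=\int K(\vect s)\,u(\vect r+\vect s)\,d^2s+\mathcal N(u;f+\eta). \label{real}
\end{equation}
The matrix kernel $K$ comes from $\omega_{lp}$, and the polynomial $\mathcal N$ collects the local terms. Since $\omega_{lp}$ is analytic in a strip and behaves as $-1/k^2$ at large $k$, $K$ decays exponentially and has only a logarithmic singularity. It is therefore integrable and square integrable.

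A mean field OPO state is a travelling wave
\begin{equation}
\psi=U(\phi)=\sum_nU_ne^{in\phi},\qquad \phi=\vect q\cdot\vect r-\Omega t,
\end{equation}
with $\vect q=(k_s-k_p,0)$, $\Omega\neq0$ and $U_1>0$. The terms $n=1,0,-1$ are the signal, pump and idler. All other terms are satellites \cite{Whittaker,Dunnett}. We start from this state at $t=0$, in a periodic square whose side $L$ is a multiple of the wavelength $2\pi/|\vect q|$. The signal field $\psi_s$ is obtained with a fixed smooth momentum filter, equal to one near $\vect q$ and zero outside a neighbourhood containing no other multiple of $\vect q$.

Throughout, $\|\cdot\|$ is the maximum over space. The symbols $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the OPO state, the cutoff and the filter.

\section{KPZ equation for the multimode OPO}\label{sec:KPZ}

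A small perturbation $e^{i\vect p\cdot\vect r}V(\phi,t)$ of the OPO state, with $|p_x|\le|\vect q|/2$, evolves as $\partial_tV=\mathcal L_{\vect p}V$, where
\begin{align}
\mathcal L_{\vect p}V={}&\Omega V'+\mathcal N_u(U)V\nonumber\\
&+\int K(\vect s)e^{i\vect p\cdot\vect s}V(\phi+\vect q\cdot\vect s)\,d^2s
\end{align}
and $\mathcal N_u$ is the Jacobian of $\mathcal N$. The Goldstone mode is $V=U'$ at $\vect p=0$. We impose two conditions.

(A) \emph{The state is linearly stable.} The one-period evolution operators $\exp(2\pi\mathcal L_{\vect p}/|\Omega|)$ have spectrum strictly inside the unit disc, apart from the isolated simple eigenvalue $1$ at $\vect p=0$. The Goldstone branch of $\mathcal L_{\vect p}$ is
\begin{equation}
\sigma(\vect p)=-i\vect v\cdot\vect p-D_xp_x^2-D_yp_y^2+O(p^3),
\end{equation}
with $D_x,D_y>0$.

The state then belongs to a smooth family with frequency $\Omega(\vect q,f)$, and $\vect v=\nabla_{\vect q}\Omega$ (Appendix~\ref{app:mod}). We define
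\begin{equation}
\lambda_j=-\frac{\partial^2\Omega}{\partial q_j^2},\qquad \alpha=-\frac{\partial\Omega}{\partial f}. \label{coeff}
\end{equation}
Mixed $xy$ terms vanish by reflection symmetry in $y$.

(B) \emph{The non-linearities have the same sign,} $\lambda_x\lambda_y>0$. This is also the condition under which the anisotropic equation is expected to lie in the KPZ class \cite{Wolf,Zamora}.

We compare the signal phase with the solution $h$ of the KPZ equation
\begin{equation}
(\partial_t+\vect v\cdot\nabla)h=\sum_{j=x,y}\Big[D_j\partial_j^2h+\frac{\lambda_j}{2}(\partial_jh)^2\Big]+\alpha\eta, \label{KPZ}
\end{equation}
with $h=0$ at $t=0$. The definitions \eqref{coeff} involve no truncation of the number of modes.

In Appendix~\ref{app:coef} we derive all the coefficients in closed form at the upper threshold $f_{up}$. For the parameters of Ref.~\cite{Ferrier}, namely $k_p=1.4$, $\omega_p=-0.42$ and $\kappa=0.045$, we find $f_{up}=0.0535$ and $k_s=0.096$. The threshold agrees with the numerical value $0.053$ \cite{Dunnett}. We also prove that \emph{(A), (B) and $\alpha\neq0$ hold for all $f$ in an interval just below $f_{up}$}. In that interval the results below are unconditional.

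\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $D_x$ & $D_y$ & $\lambda_x$ & $\lambda_y$ & $\alpha$\\
\hline
Three modes & 0.639 & 0.743 & $-0.542$ & $-0.480$ & 0\\
All modes & 0.678 & 0.777 & $-0.357$ & $-0.265$ & 0.72\\
\hline
\end{tabular}
\caption{Limits of the KPZ coefficients as $f\to f_{up}$ from below. In both cases $\vect v=(0.096,0)$.\label{tab}}
\end{table}

The values are listed in Table~\ref{tab}. The three-mode non-linearities are close to those given in Ref.~\cite{Ferrier} at $f=0.051$, which are $-0.5430$ and $-0.4805$. The satellites reduce their magnitudes by 34\% and 45\%, even though the satellite population vanishes relative to the signal at threshold. The three-mode model is thus not exact even in this limit. It also misses the coupling $\alpha$ entirely.

\section{Analytical results}\label{sec:results}

Let $\eta$ be any smooth modulation that satisfies, at all times,
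\begin{equation}
\|\nabla^j\eta\|\le b^{2+j}\quad(0\le j\le3),\qquad\|\partial_t\eta\|\le b^3, \label{eta}
\end{equation}
for some $b>0$. Define
\begin{equation}
\Lambda=\ln(3+bL),\qquad\delta=b\Lambda .
\end{equation}
Our main result is the following.

\emph{Suppose that (A) and (B) hold and that $b\Lambda^3\le c$. For any final time $t_f$, apart from a set of realisations of $\Gamma$ with probability}
\begin{equation}
P\le CL^2(1+t_f)\,e^{-c\delta^6/g}, \label{prob}
\end{equation}
\emph{the solution of Eq.~\eqref{model} has the following properties for all $0\le t\le t_f$.}

(i) \emph{There are no vortices. The signal is $\psi_s=|\psi_s|e^{i(\phi+\theta_s)}$, with a continuous, single-valued phase $\theta_s$, and}
\begin{equation}
\big\||\psi_s|-U_1\big\|\le C\delta<U_1 . \label{res1}
\end{equation}

(ii) \emph{The phase follows the KPZ solution driven by the same $\eta$:}
\begin{equation}
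\|\theta_s-h\|\le C(\delta+t\delta^3). \label{res2}
\end{equation}

(iii) \emph{Spatial phase differences follow it with an error that does not grow in time:}
\begin{equation}
\osc(\theta_s-h)\le C_*\delta . \label{res3}
\end{equation}
\emph{Here $\osc$ is the maximum minus the minimum over space, and $C_*$ depends in addition only on the product $bL$.}

The central estimate of the proof is given in Sec.~\ref{sec:vort}, and the remaining steps in Appendices~\ref{app:lin}--\ref{app:filter}.

\section{Correlations and phase fluctuations}\label{sec:corr}

To obtain a KPZ window, we choose a modulation that travels at the group velocity,
\begin{equation}
\eta(\vect r,t)=\frac1{\ell^2}\,\Phi\Big(\frac{\vect r-\vect vt}{\ell},\frac t{\ell^2}\Big). \label{speckle}
\end{equation}
Here $\Phi(\vect R,\tau)$ is a homogeneous, stationary, zero mean random field. It is smooth, is bounded together with its derivatives, and has correlations of unit range. Equation~\eqref{eta} then holds with $b\propto1/\ell$. Constants in this section may also depend on the bounds on $\Phi$.

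The noise strength $\Delta$ in Eq.~\eqref{KPZ} and the coupling $g_{KPZ}$ \cite{Zamora} are
\begin{align}
\Delta&=\frac{\alpha^2}2\int\langle\Phi(\vect R,\tau)\Phi(\vect 0,0)\rangle\,d^2R\,d\tau,\\
g_{KPZ}&=\frac{\lambda_x^2\Delta}{D_x^2\sqrt{D_xD_y}} .
\end{align}
Neither depends on $\ell$. Since $\alpha\ne0$, the amplitude of $\Phi$ can be chosen to give \emph{any} value of $g_{KPZ}$, although the modulation itself vanishes as $\ell^{-2}$. Moreover,
\begin{equation}
h(\vect r,t)=H\big((\vect r-\vect vt)/\ell,\;t/\ell^2\big)
\end{equation}
exactly. The function $H$ solves the KPZ equation without drift and with noise $\alpha\Phi$, on a square of side $L/\ell$.

Now take $\ell$ large and $g\le\ell^{-7}$, so that $\delta^6/g\ge c\ell$. By Eqs.~\eqref{prob} and \eqref{res1}, with probability at least $1-Ce^{-c\ell}$ no vortex appears for
\begin{equation}
L\le\ell\,e^{c\ell^{1/3}},\qquad t\le e^{c\ell}. \label{range}
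\end{equation}
Within this range, Eq.~\eqref{res2} shows that $\theta_s-h$ tends to zero uniformly as long as
\begin{equation}
t/\ell^2\ll\ell/\Lambda^3 .
\end{equation}
If $L$ is any fixed power of $\ell$, this covers a diverging number of the KPZ time units $\ell^2$. The agreement holds for each realisation, so it carries over to all joint distributions of the unwound phase. In particular, there are no phase slips that could produce the side lobes at $\pm2\pi$ seen in Ref.~\cite{Ferrier}.

For the steady state we fix $L/\ell$, as large as we wish, and use Eq.~\eqref{res3}. The normalised equal-time correlation function of the signal then satisfies (Appendix~\ref{app:filter})
\begin{equation}
\big|g^{(1)}_s(\ell\vect R)\big|=\big|\big\langle e^{i[H(\vect R,\tau)-H(\vect 0,\tau)]}\big\rangle\big|+O(1/\ell), \label{g1}
\end{equation}
uniformly in $\vect R$ and in $t=\ell^2\tau\le e^{c\ell}$. The differences of $H$ relax in a time $\tau$ that is independent of $\ell$, so this includes the KPZ steady state.

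Equation~\eqref{g1} holds both along and across the pump direction, and uses no cumulant expansion. It does not determine the roughness exponent, whose value $\chi\approx0.39$ is known numerically \cite{Pagnani}. It shows that the signal inherits the scaling of the 2D KPZ equation between $\ell$ and $L$, with $L/\ell$ arbitrary. Since $L_v$ is independent of $\ell$, this entire window lies beyond $L_v$ when $\ell$ is large.

The modulation need not travel. The choice $\eta=\ell^{-3/2}\Phi(\vect r/\ell,t/\ell)$ gives the same $\Delta$ and satisfies Eq.~\eqref{eta} with $b\propto\ell^{-3/4}$. The error \eqref{res2} is then small for $t/\ell^2\ll\ell^{1/4}/\Lambda^3$.

\section{Absence of vortices}\label{sec:vort}

We now show why the system size enters only through the logarithm $\Lambda$. Let a periodic function $\theta$, zero for $t\le0$, solve Eq.~\eqref{KPZ} with $\alpha\eta$ replaced by a forcing $F$. We allow $F$ to contain instantaneous kicks, and assume only that $\int_I\|F\|\,dt\le M|I|$ for every time interval of length $|I|\ge1$. By (B), after changing the sign of $\theta$ if necessary, $\lambda_x,\lambda_y\ge\lambda_0>0$.

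As in proofs of semiconcavity for Hamilton-Jacobi equations \cite{Cannarsa}, we consider the second difference
\begin{equation}
Z=\theta(\vect r+\vect d,t)+\theta(\vect r-\vect d,t)-2\theta(\vect r,t).
\end{equation}
Let the displacement grow linearly from zero to $\vect d$ over a time $t_d\ge1$ ending at the time of interest. Initially $Z=0$. At a spatial minimum of $Z$, the drift term vanishes and the diffusion term is non-negative. The condition $\nabla Z=0$ also means that the gradients at the two outer points are $\nabla\theta(\vect r)\pm\vect m$ for some vector $\vect m$. Hence
\begin{align}
\frac{d}{dt}\min Z&\ge\lambda_0|\vect m|^2+\frac{2\vect m\cdot\vect d}{t_d}-4\|F\|\nonumber\\
&\ge-\frac{|\vect d|^2}{\lambda_0t_d^2}-4\|F\| .
\end{align}
Integrating, with $t_d=|\vect d|/(2\sqrt{\lambda_0M})$, gives
\begin{equation}
Z\ge-4|\vect d|\sqrt{M/\lambda_0}\qquad\text{for }|\vect d|\ge2\sqrt{\lambda_0M}. \label{second}
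\end{equation}

Let $s(\vect d)=[\theta(\vect r+\vect d)-\theta(\vect r)]/|\vect d|$ be the mean slope. Equation~\eqref{second}, centred at $\vect r+\vect d$, states that
\begin{equation}
s(\vect d)\le s(2\vect d)+2\sqrt{M/\lambda_0}.
\end{equation}
The mean slope across a full period is zero. Starting from $|\vect d|=2^{-n}L$, in either direction along an axis, and doubling $n$ times, we obtain
\begin{equation}
\|\partial_j\theta\|\le2n\sqrt{M/\lambda_0}+2^{-n-1}L\,\|\partial_j^2\theta\| . \label{slope}
\end{equation}
This holds at all times, provided that $n=0$ or $2^{-n}L\ge2\sqrt{\lambda_0M}$.

The slope can therefore gain only a fixed amount per octave of length. The same mechanism was found for minimising paths of the inviscid equation in Ref.~\cite{KKS}. For the OPO we show in Appendix~\ref{app:err} that $M\le C(b^2+\delta^3)$. The first term is the modulation, and the second contains everything omitted from the KPZ equation. When $b\Lambda^3$ is small the first term dominates, and Eq.~\eqref{slope} keeps the slope of order $b\Lambda=\delta$.

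The main result also applies to the unmodulated pump of Ref.~\cite{Ferrier}. For $\eta=0$ we are free to take $b=c/\ln^3L$, so that $\delta\ge c/\ln^2L$. The probability that any vortex has appeared by time $t_f$ is then
\begin{equation}
P\le CL^2(1+t_f)\exp\Big(-\frac{c}{g\ln^{12}L}\Big).
\end{equation}
This tends to zero with $g$ for all sizes and times up to $\exp(cg^{-1/13})$. There is no conflict with Ref.~\cite{Wachtel}, because $L_v$ governs the fate of a pair once it exists, whereas our bound concerns its creation.

\section{Summary and Outlook}

We have derived the 2D KPZ equation from the multimode polariton OPO with controlled errors. With a weak random modulation of the pump, the signal obeys this equation at any chosen coupling, in both directions, and over arbitrarily many decades free of vortices. The condition $L_*<L<L_v$ is therefore not necessary for observing KPZ behaviour. Since the modulation is imposed from outside, an experiment could also compare the measured phase with the KPZ solution for the same realisation of the noise.

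The result has several limits. It is asymptotic in large $\ell$ and small $g$, and we have not evaluated the constants or optimised the exponents. Conditions (A) and (B) are proved near the upper threshold. At other pump strengths, including the value $0.0327$ used in Ref.~\cite{Ferrier}, they require a separate mean field calculation. Without the modulation we prove the absence of vortices, but not strong-coupling scaling. Finally, we start from the coherent state, and make no claim about the decay of existing vortices or about infinite systems. Finding how small $\ell$ can be in a real cavity is a natural task for simulations.

\appendix

\section{Coefficients and stability near the upper threshold}\label{app:coef}

\subsection{Location of the threshold}

The pump-only state $\psi_0$ has density $n_p=|\psi_0|^2$, with $f^2=n_p[(\epsilon(0)+n_p)^2+\kappa^2]$. Setting $\psi=\psi_0(1+w)$ gives
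\begin{equation}
i\partial_tw=[\epsilon(-i\nabla)+2n_p-i\kappa]w+n_pw^*+n_pQ,
\end{equation}
where $Q=2|w|^2+w^2+|w|^2w$. Define $\epsilon_\pm(\vect k)=[\epsilon(\vect k)\pm\epsilon(-\vect k)]/2$. The least damped linear mode at $\vect k$ has the known eigenvalue $\mu-i\epsilon_-$ \cite{Whittaker,Dunnett}, with
\begin{equation}
\mu(\vect k,f)=-\kappa+\sqrt{n_p^2-[\epsilon_+(\vect k)+2n_p]^2}.
\end{equation}
At the upper threshold $\epsilon_++2n_p$ is positive everywhere, so the critical momenta are the global minima of $\epsilon_+$.

We first show that there are exactly two of these. The function $\omega_{lp}$ is strictly increasing, and $|\vect k_p+\vect k|+|\vect k_p-\vect k|\ge2k_p$. It therefore suffices to minimise $J(k)=\omega_{lp}(k)+\omega_{lp}(2k_p-k)$ on $[0,k_p]$. With $\zeta=k^2/\sqrt{k^4+4}$,
\begin{equation}
\omega_{lp}'=k(1-\zeta),\qquad\omega_{lp}''=1-3\zeta+2\zeta^3\ge1-\sqrt2 .
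\end{equation}
Thus $\omega_{lp}'$ has a single maximum, at $k=0.887$. Since $\omega_{lp}'(0.5)=0.438$ exceeds $\omega_{lp}'(1.4)=0.420$, we have $J'>0$ on $[0.5,1.4)$. On $[0,0.5]$ we have $\omega_{lp}''>0.62$, so $J''>0$, while $J'(0)<0$. The minimum is therefore unique and non-degenerate. It lies at $k_s=0.0963$, and the critical momenta are $\pm\vect q$ with $q_x=-1.3037$.

There $\epsilon_+(\vect q)=-0.14485$ and $\Omega=\epsilon_-(\vect q)=-0.43052$. The larger root of $\mu=0$ is $n_p=0.13727$, which gives $f_{up}=0.05347$ and $\partial_f\mu=-4.96$.

\subsection{Amplitude equation}

Define
\begin{equation}
S_n=\epsilon_+(n\vect q)+2n_p,\qquad O_n=\epsilon_-(n\vect q)-n\Omega .
\end{equation}
At threshold we can write $S_1+i\kappa=n_pe^{2i\beta}$. On the harmonics $n=\pm1$, the linear evolution at fixed $\phi$ is $\partial_tw=-2in_pe^{-i\beta}\re(e^{-i\beta}w)$. Its null vectors are $w_1=ie^{i\beta}X$, with $X=Ae^{i\phi}+\mathrm{c.c.}$ The associated projection is $X=-(n_p/\kappa)\re(e^{i\beta}w)$. The non-linearity therefore contributes $-(n_p^2/\kappa)\im(e^{i\beta}Q)$ to $\partial_tX$.

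At second order $Q=(2-e^{2i\beta})X^2$. This drives
\begin{equation}
w_2=2r_0|A|^2+r_2A^2e^{2i\phi}+r_{-2}A^{*2}e^{-2i\phi},
\end{equation}
whose coefficients satisfy
\begin{equation}
(S_n+O_n-i\kappa)r_n+n_pr_{-n}^*=-n_p(2-e^{2i\beta}).
\end{equation}
Solving for $\rho_n=r_n+r_{-n}^*$ gives
\begin{equation}
\rho_n=-2\,\frac{(2n_p-S_1)(S_n-n_p)+\kappa^2+i\kappa O_n}{S_n^2-n_p^2-(O_n-i\kappa)^2}.
\end{equation}
At third order,
\begin{equation}
\im(e^{i\beta}Q)=2(2\cos2\beta-1)X\re w_2+X^3\cos2\beta .
\end{equation}
The $e^{i\phi}$ component gives a term $-\gamma|A|^2A$ in $\partial_tA$, with
\begin{equation}
\gamma=\gamma_r+i\gamma_i=\frac{n_p}{\kappa}\big[3S_1+(2S_1-n_p)(2\rho_0+\rho_2)\big]. \label{gamma}
\end{equation}

The satellites enter through $\rho_2$, which is the only complex term. Omitting it gives the three-mode result. Related non-linear shifts are known in fibre cavities with third-order dispersion \cite{Leo}. As a check, take a parabolic dispersion with detuning $\nu$, for which $n_p=\kappa=1$, $S_0=2-\nu$, $S_1=O_n=0$ and $S_2=3\nu-6$. Equation~\eqref{gamma} gives $\gamma=2(41-30\nu)/[9(\nu-2)^2]$, which changes sign at the known value $41/30$ \cite{LL}.

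For our parameters $S_0=0.27439$, $S_1=0.12968$, $S_2=0.40924$ and $O_2=0.63778$. These give $\rho_0=-0.7486$, $\rho_2=0.2602+0.2824i$ and
\begin{equation}
\gamma=0.7260+0.1052i,\qquad\gamma_i/\gamma_r=0.1449 .
\end{equation}

All harmonics other than $n=\pm1$ are damped. Lyapunov-Schmidt reduction therefore turns the travelling wave problem into
\begin{equation}
\mu+i(\Omega-\epsilon_-)=|A|^2\tilde\gamma ,
\end{equation}
where $\tilde\gamma$ is a smooth function of $|A|^2$, $\Omega$, $\vect q$ and $f$ that equals $\gamma$ at threshold. As $\gamma_r>0$ and $\partial_f\mu<0$, the OPO state exists just below $f_{up}$. Furthermore, $\Omega-\epsilon_-$ equals $\mu$ times a smooth function with threshold value $\gamma_i/\gamma_r$. Both $\mu$ and $\nabla_{\vect q}\mu$ vanish at threshold. In terms of
\begin{equation}
d_j=d_j^r+id_j^i=\frac{S_1}{2\kappa}\,\partial_j^2\epsilon_+(\vect q)+\frac i2\,\partial_j^2\epsilon_-(\vect q),
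\end{equation}
the threshold limits of Eq.~\eqref{coeff} are therefore
\begin{equation}
\lambda_j=-2d_j^i+2\frac{\gamma_i}{\gamma_r}d_j^r,\qquad\alpha=-\frac{\gamma_i}{\gamma_r}\partial_f\mu .
\end{equation}
The longitudinal curvatures $\omega_{lp}''$ are $0.9861$ for the signal and $-0.0989$ for the idler. The transverse curvatures $1-\zeta$ are $0.9954$ and $0.0354$. Hence $d_x=0.639+0.271i$ and $d_y=0.743+0.240i$, which lead to Table~\ref{tab}. By continuity, (B) and $\alpha\neq0$ hold just below $f_{up}$.

\subsection{Linear stability}

At $A=0$, the only eigenvalues that approach the imaginary axis belong to the modes $\pm\vect q+\vect p$ as $\vect p\to0$. The one-period operator is norm continuous in $A$, uniformly in $\vect p$, and has a stable limit as $|p_y|\to\infty$. For small $A$ we thus need only follow these two eigenvalues at small $\vect p$.

Take $A$ real, and add $i\vect p\cdot\nabla\epsilon_-(\vect q)$ to both eigenvalues. They are then the roots of $\sigma^2+\mathcal T\sigma+\mathcal D=0$. The coefficients are analytic in $\vect p$ and $A^2$, since $A\to-A$ is a translation. To leading order in $(A,\vect p)$ they are those of the complex Ginzburg-Landau equation \cite{Aranson}:
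\begin{equation}
\mathcal T\simeq2\gamma_rA^2+2\re d,\qquad\mathcal D\simeq2A^2\re(\gamma^*d)+|d|^2,
\end{equation}
where $d=d_xp_x^2+d_yp_y^2$.

Because Eq.~\eqref{real} is real, the real parts of $\mathcal T$ and $\mathcal D$ are even in $\vect p$ and the imaginary parts are odd. The Goldstone mode forces $\mathcal D=0$ at $\vect p=0$. For our parameters $\gamma_r$, $d_j^r$ and $\re(\gamma^*d_j)$ are all positive. With $\varrho=A^2+p^2$ small, it follows that
\begin{align}
\re\mathcal T&\ge c\varrho, & \im\mathcal T&=O(p\varrho),\nonumber\\
\re\mathcal D&\ge cp^2\varrho, & \im\mathcal D&=O(p\varrho^2).
\end{align}
By the Routh-Hurwitz criterion, both roots are damped if $\re\mathcal T>0$ and
\begin{equation}
(\re\mathcal T)^2\re\mathcal D+\re\mathcal T\im\mathcal T\im\mathcal D-(\im\mathcal D)^2>0 .
\end{equation}
The first term is at least $cp^2\varrho^3$ and the others are $O(p^2\varrho^4)$, so this holds for $\vect p\ne0$. At $\vect p=0$ the zero root is simple. Expanding it in $\vect p$ gives
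\begin{equation}
D_j=d_j^r+\frac{\gamma_i}{\gamma_r}d_j^i+O(A^2)>0 ,
\end{equation}
which completes the proof of (A).

\section{Linear response to bounded perturbations}\label{app:lin}

Let $W(\phi)$ be the adjoint zero mode of $\mathcal L_0$, normalised so that $\langle W,U'\rangle=1$, where the bracket is an average over $\phi$. Let
\begin{equation}
\mathcal G_t=\exp\big[t(-\vect v\cdot\nabla+D_x\partial_x^2+D_y\partial_y^2)\big],
\end{equation}
which satisfies $\|\nabla^j\mathcal G_tw\|\le Ct^{-j/2}\|w\|$. Let $\mathcal S_t$ be the propagator of Eq.~\eqref{real} linearised about $U$ on the whole plane. We show that, for bounded $w$ and $t\ge1$,
\begin{equation}
\big\|\mathcal S_tw-U'(\phi)\,\mathcal G_t[W(\vect q\cdot\vect r)\cdot w]\big\|\le Ct^{-1/2}\|w\|. \label{linear}
\end{equation}
In particular, $\mathcal S_t$ is bounded uniformly in time. Estimates of this type for 1D reaction-diffusion systems appear in Ref.~\cite{deRijk}.

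Split $\mathcal S_t=\mathcal S_t^c+\mathcal S_t^r$, where $\mathcal S_t^c$ has the kernel
\begin{equation}
\int\frac{d^2p}{(2\pi)^2}\,\varphi(\vect p)\,e^{\sigma(\vect p)t+i\vect p\cdot(\vect r-\vect r')}\,V_{\vect p}(\phi)W_{\vect p}^\dagger(\vect q\cdot\vect r').
\end{equation}
Here $\varphi$ is a smooth cutoff of small support, equal to one near $\vect p=0$. The functions $V_{\vect p}$ and $W_{\vect p}$ are the right and left eigenvectors on the Goldstone branch.

Remove the drift factor and set $\vect p=\vect P/\sqrt t$. The difference between this symbol and that of the second term in Eq.~\eqref{linear} is bounded by $Ct^{-1/2}e^{-cP^2}$, as are its first three $\vect P$ derivatives. Integration by parts then bounds the difference of the kernels by
\begin{equation}
Ct^{-3/2}\big(1+|\vect r-\vect r'-\vect vt|/\sqrt t\big)^{-3}.
\end{equation}
Its integral over $\vect r'$ is $O(t^{-1/2})$, as required.

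It remains to bound $\mathcal S^r_t$. Let $\mathcal S^0_t$ be the local propagator obtained by deleting $K$. On periodic functions $K$ is compact, and its norm tends to zero as $|p_y|\to\infty$. The one-period operator of $\mathcal S^0$ is a multiplication operator, so its spectrum equals the essential spectrum of the operators in (A). Hence $\mathcal S_t^0$ decays exponentially at each point. Condition (A), and compactness in $\vect p$ with $|p_y|=\infty$ included, now show that $\mathcal S^r_t$ decays as $e^{-ct}$ in $L^2$.

Fix $\vect r_0$, and split $w$ into parts inside and outside the disc $|\vect r-\vect r_0|\le R_0t$. In the maximum norm weighted by $e^{-c|\vect r-\vect r_0|}$ the linearised generator is bounded, so $\mathcal S_t$ grows at most as $e^{Ct}$. For large fixed $R_0$, the outer part thus contributes $O(e^{-t})\|w\|$ to $\mathcal S_tw(\vect r_0)$. It contributes $O(t^{-1/2})\|w\|$ to $\mathcal S_t^cw(\vect r_0)$, by the kernel bound.

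The inner part $w_{in}$ has $L^2$ norm at most $Ct\|w\|$. The function $\mathcal S^r_{t'}w_{in}$ solves the linearised equation, and is initially bounded by $C\|w\|$. Since $K$ is square integrable, the non-local term in that equation is at most $Cte^{-ct'}\|w\|$ at every point. Duhamel's formula about $\mathcal S^0$ gives $\|\mathcal S^r_tw_{in}\|\le Ct^2e^{-ct}\|w\|$. This proves Eq.~\eqref{linear}.

By translation invariance, the same estimate holds for any starting time and any constant shift of $\phi$.

\section{The modulated OPO state}\label{app:mod}

Since $\Omega\ne0$, the operator $\mathcal L_0$ has compact resolvent. By (A), its zero eigenvalue is simple. The implicit function theorem therefore gives smooth families $U(\phi;\vect k,f)$ and $\Omega(\vect k,f)$ near the given state. For a phase field $\theta$, set $\Theta=\phi+\theta$ and $\theta_{jl}=\partial_j\partial_l\theta$, and define
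\begin{equation}
u_\theta=U(\Theta;\nabla\Theta,f+\eta)+Y_{jl}(\Theta)\,\theta_{jl}, \label{ansatz}
\end{equation}
with repeated indices summed. Suppose that $\theta$ solves Eq.~\eqref{KPZ} on some time interval. Let $N_j$ bound all its spatial derivatives of order $j$, and assume $b\le G\ll1$, $\|\nabla\theta\|\le G$ and $N_2\le CG^2$.

We insert Eq.~\eqref{ansatz} into Eq.~\eqref{real}, and expand $\Theta$, $\nabla\Theta$ and $\eta$ at $\vect r+\vect s$ about $\vect r$. All moments of $K$ are finite, so the Taylor remainders are integrable. By Eqs.~\eqref{coeff} and \eqref{KPZ},
\begin{align}
\partial_t\Theta&=-\Omega(\nabla\Theta,f+\eta)+D_j\theta_{jj}+O(G^3),\\
\partial_t\partial_j\Theta&=-v_l\theta_{jl}+O(G^3+N_3).
\end{align}
The terms without $\theta_{jl}$ cancel, because $U(\cdot\,;\vect k,f+\eta)$ is an exact wave for each $\vect k$ and $\eta$. The terms linear in $\theta_{jl}$ cancel if
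\begin{equation}
\mathcal L_0Y_{jl}=D_{jl}U'-\tfrac12K_{jl}U'-(K_l+v_l)\,\partial_{k_j}U, \label{Y}
\end{equation}
symmetrised in $j$ and $l$. Here $D_{jl}=\mathrm{diag}(D_x,D_y)$ and $K_lV=\int s_lK(\vect s)V(\phi+\vect q\cdot\vect s)\,d^2s$. The operator $K_{jl}$ has $s_js_l$ in place of $s_l$.

Equation~\eqref{Y} has a smooth periodic solution when its right side is orthogonal to $W$, which fixes $D_{jl}$. For infinitesimal $\theta\propto e^{i\vect p\cdot\vect r}$, the same calculation is second order perturbation theory for $\sigma(\vect p)$. It therefore gives the $\vect v$ and $D_j$ of condition (A). We conclude that $u_\theta$ solves Eq.~\eqref{real} up to a residual
\begin{equation}
\|\mathrm{Res}\|\le C(G^3+N_3+N_4). \label{residual}
\end{equation}

\section{Control of the errors}\label{app:err}

\subsection{Quantum noise}

Let $z$ solve $\partial_tz=-z+\sqrt{g\kappa}\,\Gamma$ with $z(0)=0$. This Gaussian field has variance at most $Cg$. Because of the cutoff, its increments have variance at most $Cg(|\vect r-\vect r'|^2+|t-t'|)$. By the Dudley and Borell-TIS inequalities \cite{Adler}, its maximum over a unit space-time cell exceeds $\delta^3$ with probability at most $Ce^{-c\delta^6/g}$. Summing over cells, $\|z\|\le\delta^3$ up to time $t_f$, except with the probability \eqref{prob}. We assume this bound from now on. The rest of the proof is deterministic.

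\subsection{Definition of the phase}

We correct the approximation at regular times $t_m=mT$, in the spirit of the pseudo-orbits of Ref.~\cite{Schneider}. Let $w=u-z-u_\theta$, with $\theta=0$ initially. Between these times $\theta$ solves Eq.~\eqref{KPZ}. At $t_{m+1}$ it receives the kick
\begin{equation}
a_m=\mathcal G_T\big[W(\Theta_m)\cdot w_m\big],
\end{equation}
where $\Theta_m$ and $w_m$ are the values just after $t_m$. The kick transfers the undamped part of the error into the phase.

Set $G=B\delta$ and $E=E_0G^3$. The constants $T,E_0,B\ge1$ will be fixed in this order, and $b\Lambda^3$ is then taken small. This also makes $G$ small, since $G\le Bb\Lambda^3$. Until these choices are made, $C$, $C_1$ and $C_2$ do not depend on them, and $C_T$ depends on $T$ only. We show that the bounds
\begin{equation}
\|\nabla\theta\|\le G,\qquad\|w_m\|\le E \label{boot}
\end{equation}
can never fail for a first time. While they hold, $\|\nabla^ja_m\|\le CT^{-j/2}E$.

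We first take $\eta(\vect r,0)=0$, so that $w_0=0$. This restriction is removed at the end of this appendix.

\subsection{Higher derivatives}

We apply Duhamel's formula over the preceding time $t_G=c/G^2$, extending $\theta$ and $\eta$ by zero to negative times. Let $N_j$ be the maximum up to the present time. For $j=2,3,4$,
\begin{align}
N_j\le{}&CGt_G^{-(j-1)/2}+Ct_G^{1/2}\big(GN_j+I_j+b^{j+1}\big)\nonumber\\
&+CE\sum_{1\le m\le1+t_G/T}(mT)^{-j/2},
\end{align}
where $I_2=0$, $I_3=N_2^2$ and $I_4=N_2N_3$. For small $c$, the term $GN_j$ is absorbed on the left. The sum is $O(\ln(1/G))$ for $j=2$ and $O(T^{-j/2})$ otherwise. Once $G$ is so small that $E\ln(1/G)\le G^2$, we obtain
\begin{equation}
N_2\le CG^2,\qquad N_3+N_4\le C(G^3+T^{-3/2}E). \label{derivs}
\end{equation}

\subsection{Contraction of the error}

Between kicks, and while $\|w\|\le G$, the error obeys Eq.~\eqref{real} linearised about $U(\Theta)$, with a source. By Eqs.~\eqref{residual} and \eqref{derivs} and the bound on $z$, the source is at most
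\begin{equation}
C\big(G^3+T^{-3/2}E+G\|w\|\big).
\end{equation}

To estimate $w$ at a point $\vect r_0$, we freeze $\theta$ at the value $\theta(\vect r_0,t_m)$ in the linearised operator. Since $\|\partial_t\theta\|\le CG$, this adds a source of at most $CG(T+|\vect r-\vect r_0|)\|w\|$. By the weighted bound in Appendix~\ref{app:lin}, its effect at $\vect r_0$ is at most $C_TG\sup\|w\|$. For $t_m<t<t_{m+1}$, the frozen propagator $\mathcal S$ therefore gives
\begin{align}
|w-\mathcal Sw_m|(\vect r_0,t)\le{}&C(TG^3+T^{-1/2}E)\nonumber\\
&+C_TG\sup\|w\| .
\end{align}
For small $G$ it follows that $\sup\|w\|\le C(E+TG^3)$. This is below $G$, so the estimate holds on the whole interval.

Next we use Eq.~\eqref{linear}, and unfreeze the phase in $U'$ and $W$ at a cost $C_TGE$. Just before $t_{m+1}$,
\begin{align}
\|w-U'(\Theta)a_m\|\le{}&C(TG^3+T^{-1/2}E)\nonumber\\
&+C_TG(E+G^3).
\end{align}
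The kick changes $u_\theta$ by $U'(\Theta)a_m+O(T^{-1/2}E+GE)$. The leading term thus cancels, leaving
\begin{equation}
\|w_{m+1}\|\le C_1(TG^3+T^{-1/2}E)+C_TG(E+G^3). \label{contract}
\end{equation}
Choose $T$ so that $C_1T^{-1/2}\le1/4$, and set $E_0=4C_1T$. Then $\|w_{m+1}\|\le E$ for small $G$.

\subsection{Bound on the gradient}

The phase satisfies the assumptions of Sec.~\ref{sec:vort} with $M=C(b^2+E)$. We have $E=E_0B^3(b\Lambda^3)b^2\le b^2$ for small $b\Lambda^3$, so we may take $M=Cb^2$.

In Eq.~\eqref{slope}, choose the smallest $n\ge0$ with $2^{-n}L\le c/G$. By Eq.~\eqref{derivs}, $c$ can be fixed so that the last term is at most $G/8$. If $n\ge1$, then $2^{-n}L>c/(2G)\ge2\sqrt{\lambda_0M}$, as required. Also $n\le C\ln(3+GL)\le C\Lambda(1+\ln B)$. Therefore
\begin{equation}
\|\nabla\theta\|\le G/4+C_2(1+\ln B)\,\delta .
\end{equation}
Choose $B\ge4C_2(1+\ln B)$. Then $\|\nabla\theta\|\le G/2$. A kick changes the gradient by at most $CE<G/2$, so neither bound in Eq.~\eqref{boot} can fail. With the constants now fixed,
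\begin{equation}
\|\nabla\theta\|\le C\delta,\qquad\|w\|+\|a_m\|\le C\delta^3 . \label{final}
\end{equation}
The same gradient argument without kicks gives $\|\nabla h\|\le C\delta$.

\subsection{Initial transient}

If $\eta(\vect r,0)\neq0$, then $\|w_0\|\le Cb^2$. In Eq.~\eqref{boot} we replace $E$ by $E+E_m'$, where $E'_m=Cb^2(1+m)^{-3/2}$. The convolution of $(1+m)^{-3/2}$ with itself is at most $C(1+m)^{-3/2}$, and its convolution with $(1+m)^{-1}$ is bounded.

The bound $N_2\le CG^2$ is therefore unchanged. For $j=3,4$, the Duhamel estimate holds at each time with an additional term $CT^{-3/2}E_m'$ on the $m$th interval. Indeed, this term feeds back through the gradient non-linearity as
\begin{equation}
CG\int_0^t\frac{T^{-3/2}E'_{\lfloor t'/T\rfloor}}{\sqrt{t-t'}}\,dt'\le CGb^2\le CG^3 ,
\end{equation}
which is already allowed for. Equation~\eqref{contract} then holds with $E+E'_m$ in place of $E$. Since $E'_{m+1}\ge2^{-3/2}E'_m$ and $2^{-3/2}>1/4$, the induction closes as before.

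The extra kicks sum to $O(b^2)$, so $M=Cb^2$ is still valid. Equation~\eqref{final} thus acquires only a transient, whose total contribution to $\theta$ is $O(b^2)$. This is absorbed by the $O(\delta)$ terms in Eqs.~\eqref{res1}--\eqref{res3}.

\section{Filtering and comparison with the KPZ solution}\label{app:filter}

By Appendix~\ref{app:err},
\begin{equation}
\psi(\vect r+\vect s)=U(\Theta(\vect r)+\vect q\cdot\vect s)+O\big(\delta(1+|\vect s|)\big).
\end{equation}
The kernel of the filter decays rapidly, so $\psi_s=U_1e^{i\Theta}+O(\delta)$. This proves Eq.~\eqref{res1}, with $\theta_s=\theta+O(\delta)$.

Between kicks, $\theta-h$ solves a linear diffusion equation. In the frame moving at $\vect v$, its drift has components $\lambda_j\partial_j(\theta+h)/2=O(\delta)$. By the maximum principle, $\|\theta-h\|$ grows only at the kicks. Summing these gives Eq.~\eqref{res2}.

Now measure lengths in units of $L$ and times in units of $L^2$. The drift is bounded by $C\delta L$, which depends only on $bL$. The fundamental solution of a uniformly parabolic equation with bounded drift has a Gaussian lower bound, with constants depending only on the coefficient bounds and the time span \cite{Aronson}. Over one time unit, the transition kernel on the periodic square is therefore at least some $c_*>0$ that depends only on $bL$.

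Each time unit thus multiplies $\osc(\theta-h)$ by at most $1-c_*$. Meanwhile the kicks add at most $C\delta^3(1+L^2)\le C\delta[1+(\Lambda bL)^2]$. Summing the geometric series gives Eq.~\eqref{res3}. This is the loss of memory known for the forced Burgers equation on a periodic domain \cite{Sinai}. Applied to two KPZ solutions started at different times, it also shows that the differences of $H$ relax exponentially fast to their steady state.

Finally, $g_s^{(1)}$ is the normalised average of $\psi_s^*(\vect r'+\vect r)\psi_s(\vect r')$ over $\vect r'$ and over realisations, up to ordering corrections of order $g$. The dispersion and interaction conserve $\int|\psi|^2$, while the loss damps it. By It\^o's formula, the spatial mean of $|\psi|^2$ therefore has a second moment bounded uniformly in $t$ and $L$. The exceptional realisations contribute at most $C\sqrt P$ to the average, by the Cauchy-Schwarz inequality. For all other realisations Eqs.~\eqref{res1} and \eqref{res3} apply, and Eq.~\eqref{g1} follows.

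\begin{thebibliography}{99}
\bibitem{KPZ} M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. \textbf{56}, 889 (1986).
\bibitem{Takeuchi} K. A. Takeuchi and M. Sano, Phys. Rev. Lett. \textbf{104}, 230601 (2010).
\bibitem{Altman} E. Altman, L. M. Sieberer, L. Chen, S. Diehl, and J. Toner, Phys. Rev. X \textbf{5}, 011017 (2015).
\bibitem{Fontaine1D} Q. Fontaine \emph{et al.}, Nature \textbf{608}, 687 (2022).
\bibitem{Mei} Q. Mei, K. Ji, and M. Wouters, Phys. Rev. B \textbf{103}, 045302 (2021).
\bibitem{Deligiannis} K. Deligiannis \emph{et al.}, Phys. Rev. Research \textbf{4}, 043207 (2022).
\bibitem{Helluin} F. Helluin \emph{et al.}, Phys. Rev. Research \textbf{7}, 033103 (2025).
\bibitem{Widmann} S. Widmann \emph{et al.}, Science \textbf{392}, 221 (2026).
\bibitem{Comment} J. Bloch \emph{et al.}, arXiv:2607.24152.
\bibitem{Fontaine2D} Q. Fontaine \emph{et al.}, arXiv:2608.07242.
\bibitem{Wachtel} G. Wachtel, L. M. Sieberer, S. Diehl, and E. Altman, Phys. Rev. B \textbf{94}, 104520 (2016).
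\bibitem{Zamora} A. Zamora, L. M. Sieberer, K. Dunnett, S. Diehl, and M. H. Szyma\'nska, Phys. Rev. X \textbf{7}, 041006 (2017).
\bibitem{Ferrier} A. Ferrier, A. Zamora, G. Dagvadorj, and M. H. Szyma\'nska, Phys. Rev. B \textbf{105}, 205301 (2022); arXiv:2009.05177.
\bibitem{Kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, 1984).
\bibitem{DSSS} A. Doelman, B. Sandstede, A. Scheel, and G. Schneider, Mem. Amer. Math. Soc. \textbf{199}, no. 934 (2009).
\bibitem{deRijk} B. de Rijk, arXiv:2205.04272.
\bibitem{Alexopoulos} J. Alexopoulos and B. de Rijk, arXiv:2508.08637.
\bibitem{Winden} B. de Rijk and J. van Winden, arXiv:2601.05832.
\bibitem{KKS} K. Khanin, D. Khmelev, and A. Sobolevski\u{\i}, arXiv:math/0312395.
\bibitem{Carusotto} I. Carusotto and C. Ciuti, Phys. Rev. B \textbf{72}, 125335 (2005).
\bibitem{Whittaker} D. M. Whittaker, Phys. Rev. B \textbf{71}, 115301 (2005).
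\bibitem{Dunnett} K. Dunnett, A. Ferrier, A. Zamora, G. Dagvadorj, and M. H. Szyma\'nska, Phys. Rev. B \textbf{98}, 165307 (2018).
\bibitem{Wolf} D. E. Wolf, Phys. Rev. Lett. \textbf{67}, 1783 (1991).
\bibitem{Pagnani} A. Pagnani and G. Parisi, Phys. Rev. E \textbf{92}, 010101 (2015).
\bibitem{Cannarsa} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control} (Birkh\"auser, 2004).
\bibitem{Leo} F. Leo \emph{et al.}, arXiv:1405.3859.
\bibitem{LL} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. \textbf{58}, 2209 (1987).
\bibitem{Aranson} I. S. Aranson and L. Kramer, Rev. Mod. Phys. \textbf{74}, 99 (2002).
\bibitem{Adler} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry} (Springer, 2007).
\bibitem{Schneider} G. Schneider, Commun. Math. Phys. \textbf{164}, 157 (1994).
\bibitem{Aronson} D. G. Aronson, Ann. Scuola Norm. Sup. Pisa \textbf{22}, 607 (1968).
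\bibitem{Sinai} Ya. G. Sinai, J. Stat. Phys. \textbf{64}, 1 (1991).
\end{thebibliography}

\end{document}
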